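\documentclass{amsart}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Rational polynomials of simple type and missing lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Neumann--Norbury classification of
rational polynomials of simple type. After one blow-down to the
projective plane, it uses only unique factorisation and the degree of
a Jacobian determinant. We also correct the range of the exponents in
the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\bbC^2\to\bbC$ be a non-constant polynomial, and extend it
to a morphism $\tilde f\colon X\to\bbP^1$ on a smooth compactification
$X=\bbC^2\cup D$. A component of $D$ is \emph{horizontal} if $\tilde
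f$ maps it onto $\bbP^1$. The number of horizontal curves and their
degrees over $\bbP^1$ do not depend on $X$. One calls $f$
\emph{rational} if its generic fibre has genus zero, and of
\emph{simple type} if all these degrees are $1$.

The study of rational polynomials of simple type goes back to
Miyanishi and Sugie \cite{MS}. Neumann and Norbury \cite{NN} found
omissions in their list and gave the classification proved here. They
blow $X$ down to $\bbP^1\times\bbP^1$, determine the possible divisors
$D$ from Morrow's list of compactifications of $\bbC^2$
\cite{Morrow}, and pass to equations by way of splice diagrams and
their moduli. The isotrivial case, in which the generic fibres are all
isomorphic, is sketched separately; as they note, it also follows from
Kaliman's work \cite{Kal}. For fewer than three horizontal curves they
appeal to theorems of Abhyankar--Moh, Suzuki and Saito
\cite{AM,Suz,Saito}. Cassou-Nogu\`es and Daigle \cite{CD17} later found
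a gap in the construction of the map to $\bbP^1\times\bbP^1$, and
confirmed the splice diagrams by a combinatorial analysis of Newton
trees.

Our proof uses none of these results and treats all cases together.
As in \cite{NN} we begin by blowing down $X$, but we blow down to
$\bbP^2$, guided by the last exceptional curve of the resolution. This
exhibits $f$ as a component of a birational morphism $\bbC^2\to\bbC^2$
whose missing curves are straight lines (Section \ref{sec:res}). Each
missing line divides the Jacobian determinant of the morphism, and a
comparison of degrees shows that all but at most one of the lines lie
in a pencil (Section \ref{sec:lines}). Counting prime factors then
gives the equations (Sections \ref{sec:standard} and \ref{sec:poly}).
From the theory of surfaces we need only textbook facts on blowing up
and ruled surfaces \cite{Bea}, and only in Section \ref{sec:res}.

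The closest earlier work is another paper of Cassou-Nogu\`es and Daigle
\cite{CD14}. Using Daigle's theory of birational endomorphisms
\cite{Dai}, they describe, in any characteristic, the birational
morphisms of the plane whose missing curves are straight lines in some
coordinates. They also remark that the components of these morphisms
are the polynomials listed in \cite{NN}. Thus the conclusions of our
Sections \ref{sec:lines} and \ref{sec:standard} are in substance
theirs. The contributions here are a direct proof of the link with
simple type, which does not presuppose the list, and the short proofs
in those two sections.

Two polynomials are \emph{equivalent} if they differ by polynomial
automorphisms of $\bbC^2$ and of $\bbC$. The zero polynomial has degree
$-\infty$.

\begin{thm}\label{th:main}
A polynomial is rational of simple type if and only if it is
equivalent to one of
\begin{align*}
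f_1&=x^{q_1}s^q+x^{p_1}s^p\prod_{i=1}^{r-1}(\beta_i-x^{q_1}s^q)^{a_i}
   &&(r\ge2),\\
f_2&=x^{p_1}s^p\prod_{i=1}^{r-1}(\beta_i-x^{q_1}s^q)^{a_i}&&(r\ge1),\\
f_3&=y\prod_{i=1}^{r-1}(\beta_i-x)^{a_i}+h(x)&&(r\ge1),
\end{align*}
where
\begin{itemize}
\item $0\le q_1\le q$, $\;0\le p_1\le p$ and $pq_1-qp_1=\pm1$;
\item $s=yx^k+P(x)$ with $k\ge1$ and $\deg P<k$;
\item the $a_i$ are positive integers, the $\beta_i\in\bbC^*$ are
  distinct, and $\deg h<\sum a_i$.
\end{itemize}
Put $g_1=g_2=x^{q_1}s^q$ and $g_3=x$. Then each $(f_i,g_i)$ is a
birational morphism $\bbC^2\to\bbC^2$, and for generic $t$ the function
$g_i$ is an isomorphism from $f_i^{-1}(t)$ onto
\[
\bbC-\{0,t,\beta_1,\dots,\beta_{r-1}\},\quad
\bbC-\{0,\beta_1,\dots,\beta_{r-1}\},\quad
\bbC-\{\beta_1,\dots,\beta_{r-1}\}
\]
for $i=1,2,3$ respectively. In particular $f_2$ and $f_3$ are
isotrivial, while $f_1$ is not.
\end{thm}

This is Theorem 1.1 of \cite{NN} with one necessary correction. The
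inequalities are printed there as $q_1<q$ and $p_1<p$. In that form the
statement fails for $x(xy-1)(xy-2)$, as we show in Section
\ref{sec:ex}. The formulas in Sections 5 and 6 of \cite{NN}, which
that theorem summarises, do allow $q_1=q$ and $p_1=p$. We do not
recompute the splice diagrams or moduli of these polynomials, since the
proof has no need of them.

\section{Resolution}\label{sec:res}

A \emph{birational morphism} will mean a polynomial map
$\Phi=(u,w)\colon\bbC^2\to\bbC^2$ with $\bbC(u,w)=\bbC(x,y)$. Following
\cite{Dai}, an irreducible curve in the target is \emph{missing} if it
contains only finitely many points of $\Phi(\bbC^2)$. A \emph{line}
always means a curve of degree one.

Russell \cite{Rus} showed that a rational polynomial with a degree one
horizontal curve is a component of a birational morphism. For simple
type one can say more.

\begin{prop}\label{pr:res}
A rational polynomial $f$ of simple type is a component of a birational
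morphism whose missing curves are all lines.
\end{prop}

\begin{proof}
Construct $X$ from $\bbP^2$ by successively blowing up points of
indeterminacy of $f$. There is at least one such point, since the
closure of $f^{-1}(0)$ meets the line at infinity. The divisor $D$ has
simple normal crossings and its dual graph is a tree. The last
exceptional curve $H$ has $H^2=-1$. It is horizontal, since otherwise
$\tilde f$ would have been a morphism before the last blow-up.

By hypothesis the horizontal curves are sections of $\tilde f$. In
particular the fibres of $\tilde f$ are connected, and the generic
fibre is $\bbP^1$. Every horizontal curve meets the connected fibre
$F_\infty=\tilde f^{-1}(\infty)\subset D$. Since the dual graph has no
cycles, the horizontal curves are pairwise disjoint.

Let $F=\sum n_iC_i$ be a reducible fibre. Each $C_i^2$ is negative, so
adjunction gives $K_X\cdot C_i\ge-1$, with equality only for a
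$(-1)$-curve. Now $K_X\cdot F=-2$, while $H$ meets just one $C_i$, and
this one has $n_i=1$. Hence $F$ contains a $(-1)$-curve disjoint from
$H$. Blow it down, and repeat until all fibres are irreducible. The
result is a $\bbP^1$-bundle over $\bbP^1$ with a section of
self-intersection $-1$, that is, the blow-up of $\bbP^2$ at a point
$O$. We obtain a birational, everywhere defined map
$\pi\colon X\to\bbP^2$ such that $\pi^{-1}(O)=H$ and $\tilde f$ is
$\pi$ followed by projection from $O$.

A component of $D$ contained in a fibre maps to a point or to a line
through $O$. A horizontal curve other than $H$ maps to a curve that
avoids $O$ and has intersection number $1$ with the lines through $O$,
hence to a line. So every curve in $\pi(D)$ is a line.

The line $L=\pi(F_\infty)$ has $\pi^{-1}(L)=F_\infty\cup H\subset D$.
Therefore $\pi$ restricts to a birational morphism
$\Phi\colon\bbC^2\to\bbP^2-L\cong\bbC^2$. Projection from $O$ is an
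affine coordinate on $\bbP^2-L$, and it pulls back to $f$. Since $\pi$
is onto, the missing curves of $\Phi$ lie in $\pi(D)$.
\end{proof}

\section{Lines in $\bbC^2$}\label{sec:lines}

\subsection{Missing curves}
Let $\Phi=(u,w)$ be a birational morphism and put
\[
B=\bbC[u,w]\subset A=\bbC[x,y].
\]
We identify an irreducible curve in the target with its equation, which
is an element of $B$ and hence of $A$. Unless $B$ is mentioned,
\emph{degrees, divisibility and prime factors refer to $A$}. We write
$a\doteq b$ when $a/b\in\bbC^*$.

Call a prime $z\in A$ \emph{contracted} if $\Phi$ maps the curve $z=0$
to a point. A curve in the target is missing exactly when all its prime
factors are contracted. There are finitely many missing curves and
contracted primes, since $\Phi$ is an isomorphism between dense open
sets. The following lemma is a form of \cite[4.3]{Dai}.

\begin{lemma}\label{le:basis}
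{\rm(i)} The missing curves and the contracted primes are two bases of
the same subgroup $G$ of $\bbC(x,y)^*/\bbC^*$. In particular they are
equal in number, and a missing curve that is a power of a prime is
itself prime.

{\rm(ii)} If there are no missing curves then $A=B$.
\end{lemma}

\begin{proof}
Every non-zero $a\in A$ is, up to a constant, a product of integer
powers of primes of $B$. Let $b$ be a prime of $B$ that is not missing,
and let $z\in A$ be a prime factor of $b$ that is not contracted. The
discrete valuation ring $A_{(z)}$ dominates $B_{(b)}$ and has the same
fraction field, so the two are equal. Thus the exponent of $b$ in $a$
is $\operatorname{ord}_z a$. This is never negative, which proves (ii).

If $a$ is a contracted prime the exponent is zero, so $a$ lies in the
group generated by the missing curves. Conversely, each missing curve
is a product of contracted primes. Both sets are independent, by unique
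factorisation in $B$ and in $A$. This proves (i).
\end{proof}

The next lemma is immediate from the definition of a missing curve.

\begin{lemma}\label{le:transfer}
Let $\Phi=\Psi\circ\Phi'$ be a composition of birational morphisms, and
let $W$ be an open set such that $\Psi\colon\Psi^{-1}(W)\to W$ is an
isomorphism. Then $\Psi$ identifies the missing curves of $\Phi'$ that
meet $\Psi^{-1}(W)$ with the missing curves of $\Phi$ that meet
$W$.\qed
\end{lemma}

Call the lines $u=\text{const}$ \emph{vertical}, and call a birational
morphism $(u,w)$ \emph{standard} if each of its missing curves is a
vertical line or the line $w=0$. (These are the ``admissible
configurations'' of \cite{CD14}.) If $Q\ne0$ is a polynomial in one
variable and $v\in A$, then Lemma \ref{le:transfer} with
$W=\{Q(u)\neq0\}$ gives
\begin{equation}\label{eq:standard}
(u,v)\text{ is standard}\iff(u,vQ(u))\text{ is standard}.
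\end{equation}

\subsection{The configuration of missing lines}
For the rest of this section all missing curves of $\Phi$ are lines.
Let $J=\partial(u,w)/\partial(x,y)$, a non-zero element of $A$. Any two
non-parallel lines $\ell,\ell'$ are affine coordinates on the target,
so
\begin{equation}\label{eq:jac}
J\doteq\frac{\partial(\ell,\ell')}{\partial(x,y)}
\qquad\text{and hence}\qquad
\deg J<\deg\ell+\deg\ell'.
\end{equation}

\begin{lemma}\label{le:jac}
Every missing line divides $J$. Two distinct missing lines are coprime
if and only if they are parallel.
\end{lemma}

\begin{proof}
Let $z^n$, $n\ge1$, be a prime power dividing a missing line $\ell$.
The curve $z=0$ maps to a point of $\ell$, so $z$ also divides a second
line $\ell'$ through this point. Write $\ell=z^na$ and $\ell'=zb$. Then
\[
d\ell\wedge d\ell'=(nz^{n-1}a\,dz+z^n\,da)\wedge(b\,dz+z\,db)
\]
is divisible by $z^n$, since $dz\wedge dz=0$. Hence $\ell$ divides $J$.

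If two missing lines are coprime, their product divides $J$, so they
are parallel by \eqref{eq:jac}. The converse is clear.
\end{proof}

\begin{lemma}\label{le:pencil}
All the missing lines, with at most one exception, pass through a
common point of $\bbP^2$.
\end{lemma}

\begin{proof}
Suppose $\ell_1,\dots,\ell_4$ are missing lines, no three of which are
concurrent in $\bbP^2$. A prime can divide at most two of them, so
$\ell_1\ell_2\ell_3\ell_4$ divides $J^2$ by Lemma \ref{le:jac}. No
three are parallel, so we may number them with $\ell_1$ not parallel to
$\ell_2$ and $\ell_3$ not parallel to $\ell_4$. Then \eqref{eq:jac}
gives $\deg J^2<\deg\ell_1\ell_2\ell_3\ell_4$, a contradiction.

Thus among any four missing lines, three are concurrent. If the missing
lines are not all concurrent, three of them form a triangle, and each
of the others passes through a vertex. If two of the others passed
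through different vertices, then discarding the side that joins these
vertices would leave four lines with no three concurrent. So all the
others pass through the same vertex.
\end{proof}

If the common point is at infinity, an affine change of coordinates in
the target makes $\Phi$ standard. The next lemma deals with the
remaining case.

\begin{lemma}\label{le:finite}
Suppose that no affine change of coordinates in the target makes $\Phi$
standard. Then the missing lines can be numbered so that they consist
of lines $\ell_1,\dots,\ell_n$ $(n\ge2)$ through a point of $\bbC^2$,
with $\ell_1$ dividing $\ell_2$, and possibly one more line $\ell_0$,
which is parallel to $\ell_1$.
\end{lemma}

\begin{proof}
There are at least three missing lines, and the point given by Lemma
\ref{le:pencil} lies in $\bbC^2$. Let $\ell_1,\dots,\ell_n$ be the
missing lines through it, and let $\ell_0$ be the exception. If there
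is no exception, omit $\ell_0$ below and take $b=0$.

Any two of $\ell_1,\dots,\ell_n$ span the same vector space, so they
have the same greatest common divisor $c$. It is non-constant by Lemma
\ref{le:jac}. Write $\ell_i=cm_i$. The $m_i$ are pairwise coprime.
Also $c$ is coprime to $\ell_0$, since $\ell_0$ is a non-zero constant
modulo $c$.

By Lemma \ref{le:basis} there are integers $b,e_1,\dots,e_n$ with
$c\doteq\ell_0^{-b}\ell_1^{e_1}\cdots\ell_n^{e_n}$. We rewrite this as
\begin{equation}\label{eq:rel}
m_1^{e_1}\cdots m_n^{e_n}\doteq c^{e_0}\ell_0^{\,b},
\qquad\text{where}\quad e_0+e_1+\dots+e_n=1.
\end{equation}
The elements $m_1,\dots,m_n,c,\ell_0$ generate $G$, and their number
exceeds the rank of $G$ by one. So the exponent vectors of any two
relations among them are linearly dependent.

On each side of \eqref{eq:rel} the factors are pairwise coprime.
Comparing numerators, we see that the factors with positive exponent
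satisfy the relation on their own, and hence so do those with negative
exponent. These two relations have disjoint supports. The first is
non-empty, since $e_0+\dots+e_n=1$. So the second is empty, and no
exponent in \eqref{eq:rel} is negative. Consequently one of
$e_0,\dots,e_n$ is $1$ and the rest are $0$. It is not $e_0$, because
$c$ is non-constant. After renumbering we have
\[
m_1\doteq\ell_0^{\,b},\qquad b\ge0.
\]

If $b>0$, then $\ell_0$ is coprime to $cm_i=\ell_i$ for all $i\ge2$. By
Lemma \ref{le:jac} all the missing lines except $\ell_1$ are then
parallel, contrary to hypothesis. So $b=0$ and $\ell_1\doteq c$. Thus
$\ell_1$ divides $\ell_2$, and it is coprime, hence parallel, to
$\ell_0$.
\end{proof}

\begin{prop}\label{pr:standard}
Every rational polynomial of simple type can be written as
$f=\lambda u+\mu w+\nu$, where $(u,w)$ is a standard morphism and
$\lambda,\mu,\nu\in\bbC$.
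\end{prop}

\begin{proof}
Take $\Phi$ as in Proposition \ref{pr:res}. There is nothing to prove
unless Lemma \ref{le:finite} applies. In that case put $u=\ell_1$ and
$v=\ell_2/\ell_1\in A$. Up to an affine change of coordinates
$\Phi=(u,uv)$, so $f$ lies in the span of $1,u,v,uv$.

Away from $u=0$, the lines $\ell_2,\dots,\ell_n$ are given by
$v=\text{const}$ and $\ell_0$ by $u=\text{const}$. By Lemma
\ref{le:transfer}, every missing curve of $(u,v)$ is therefore a line
parallel to an axis. By Lemma \ref{le:pencil} there cannot be two in
each direction. So after translating $u$ and $v$, and perhaps
exchanging them, $(u,v)$ is standard. These operations preserve the
span of $1,u,v,uv$, so $f=\lambda u+vQ(u)+\nu$ with $\deg Q\le1$. If
$Q=0$ take $w=v$. Otherwise take $w=vQ(u)$ and use \eqref{eq:standard}.
\end{proof}

\section{Standard morphisms}\label{sec:standard}

We now find equations for the standard morphisms, beginning with two
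special cases. ``Suitable coordinates'' refers to a polynomial
automorphism of the domain.

\begin{lemma}\label{le:vertical}
If all missing curves of a birational morphism $(u,w)$ are vertical
lines, then in suitable coordinates
\[
u=x,\qquad w=yQ(x)+h(x),
\]
with $Q$ monic and $\deg h<\deg Q$. The missing lines are given by the
roots of $Q$.
\end{lemma}

\begin{proof}
We use induction on $\deg J$. If no line is missing, then $u,w$ are
coordinates by Lemma \ref{le:basis}(ii). Otherwise there are $n\ge1$
missing lines. They are pairwise coprime and have only $n$ distinct
prime factors in all, so each is prime by Lemma \ref{le:basis}(i). Let
$u-\beta$ be one of them. It is a contracted prime, so $w$ takes a
constant value $\gamma$ where it vanishes, and
$w=(u-\beta)w'+\gamma$ with $w'\in A$. The missing curves of $(u,w')$
are vertical by Lemma \ref{le:transfer}, and its Jacobian is
$J/(u-\beta)$. The formula for $(u,w')$ now gives the formula for
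$(u,w)$. The last assertion can be read off from it.
\end{proof}

\begin{lemma}\label{le:axes}
If a birational morphism $(u,v)$ has no missing curves other than the
axes, then in suitable coordinates
\begin{equation}\label{eq:mono}
u=x^{q_1}s^q,\qquad v=x^{p_1}s^p,\qquad s=yx^k+P(x),
\end{equation}
where $p,p_1,q,q_1,k\ge0$, $\;pq_1-qp_1=\pm1$ and $\deg P<k$.
\end{lemma}

\begin{proof}
If at most one axis is missing, then Lemma \ref{le:vertical}, applied
to $(u,v)$ or to $(v,u)$, gives $\{u,v\}=\{x,s\}$.

If both are missing, then by Lemma \ref{le:basis} there are two
contracted primes $z_1,z_2$. After rescaling them, $u$ and $v$ are
monomials in $z_1,z_2$ with exponent matrix of determinant $\pm1$. This
monomial map is an isomorphism over $(\bbC^*)^2$. So $(z_1,z_2)$ is a
birational morphism, and by Lemma \ref{le:transfer} it has no missing
curves other than the axes. Since $z_1$ and $z_2$ are coprime, Lemma
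\ref{le:jac} shows that at most one axis is missing. By the first case,
$\{z_1,z_2\}=\{x,s\}$.
\end{proof}

\begin{prop}\label{pr:forms}
A standard morphism $(u,w)$ is either as in Lemma \ref{le:vertical} or,
after a translation of $u$, satisfies $w=vQ(u)$ with $Q$ a non-zero
polynomial and $(u,v)$ as in \eqref{eq:mono}.
\end{prop}

\begin{proof}
We may assume that $w=0$ is missing. Write $w=vQ(u)$, where $v\in A$ is
not divisible by any $u-\beta$. By Lemma \ref{le:transfer}, the missing
curves of $(u,v)$ are $v=0$ and some number $n$ of vertical lines. Each
of these lines $u-\beta$ shares a factor with $v$ by Lemma
\ref{le:jac}, but does not divide $v$. So it is not prime, and by Lemma
\ref{le:basis} it has at least two distinct prime factors. The vertical
lines are pairwise coprime and there are $n+1$ contracted primes, so
$2n\le n+1$. Thus $n\le1$, and after translating $u$ we can apply Lemma
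\ref{le:axes}.
\end{proof}

\section{Explicit polynomials}\label{sec:poly}

\subsection{The normal forms}
Let $f$ be rational of simple type. By Proposition \ref{pr:standard} we
may take $f=\lambda u+\mu w$ with $(u,w)$ as in Proposition
\ref{pr:forms}.

Any polynomial of degree one in one of the variables is equivalent to
some $f_3$. Indeed, write it as $yQ(x)+h(x)$, translate $x$ so that
$Q(0)\ne0$, and substitute $cy+R(x)$ for $y$ to normalise $Q$ and to
reduce $h$ modulo $Q$. This settles the first case of Proposition
\ref{pr:forms}.

In the second case $f=\lambda u+\mu vQ(u)$. The form \eqref{eq:mono} is
preserved if we exchange $u$ and $v$, or replace $v$ by $uv$. It is
also preserved if we multiply $u$ and $v$ by non-zero constants, since
these can be absorbed by rescaling $x$, $y$ and $s$. So we may assume
\begin{equation}\label{eq:f}
f=\epsilon u+v\prod_{i=1}^{r-1}(\beta_i-u)^{a_i},
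\qquad\epsilon\in\{0,1\},\quad r\ge1,
\end{equation}
with $(u,v)$ as in \eqref{eq:mono} and $a_i,\beta_i$ as in Theorem
\ref{th:main}. (If $\mu=0$, exchanging $u$ and $v$ gives $f=v$.)

It remains to adjust $k$, $r$ and the matrix
$M=\left(\begin{smallmatrix}p&p_1\\q&q_1\end{smallmatrix}\right)$.
Unless $M$ is a permutation matrix, one of its columns is entrywise at
least the other. For if, say, $p>p_1$ and $q_1>q$, then
$\det M\ge p_1+q+1$, which forces $p_1=q=0$. The same holds for the
rows.

\begin{lemma}\label{le:normal}
A polynomial \eqref{eq:f} is equivalent either to some $f_3$, or to a
polynomial \eqref{eq:f} with the same $\epsilon$ and with $k\ge1$,
$p_1\le p$ and $q_1\le q$.
\end{lemma}

\begin{proof}
If $(p_1,q_1)\ge(p,q)$, rewrite $u$ and $v$ using $xs$ in place of $s$.
This raises $k$ by one and subtracts $(p,q)$ from $(p_1,q_1)$. If
$(p_1,q_1)\le(p,q)$ and $k=0$, then $s=y$, and we can take the same
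step after exchanging $x$ and $y$. Each step lowers the sum of the
entries of $M$. So we reach either the required inequalities or a
permutation matrix.

In the latter case $\{u,v\}=\{x,s\}$. If $u=x$, or $k=0$, or $r=1$,
then $f$ has degree one in $x$ or in $y$, so it is equivalent to some
$f_3$. Otherwise $(u,v)=(s,x)$, $k\ge1$ and $r\ge2$. Then
$s'=s-\beta_1$ has the same form as $s$, and
\[
f-\epsilon\beta_1=\epsilon s'\pm x(s')^{a_1}
\prod_{i=2}^{r-1}(\beta_i-\beta_1-s')^{a_i}.
\]
After absorbing the sign, this is \eqref{eq:f} with $(q,q_1)=(1,0)$ and
$(p,p_1)=(a_1,1)$.
\end{proof}

The lemma brings $f$ to one of the forms $f_1,f_2,f_3$, unless it ends
with $\epsilon=1$ and $r=1$. In that case $f=u+v$ and $M$ is not a
permutation matrix. By symmetry we may suppose $(p,p_1)\ge(q,q_1)$. The
pair $(u',v')=(-v/u,\,u)$ is then again of the form \eqref{eq:mono},
and $f=v'(1-u')$ is of the form \eqref{eq:f} with $\epsilon=0$. A
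second application of the lemma gives $f_2$ or $f_3$. This proves the
``only if'' part of Theorem \ref{th:main}.

\subsection{The generic fibres}
Put $Q(u)=\prod(\beta_i-u)^{a_i}$. Let $f=\epsilon u+vQ(u)$ be $f_1$ or
$f_2$, with $g=u=x^{q_1}s^q$ and $v=x^{p_1}s^p$. The map $(u,v)$ is an
isomorphism from $\{xs\ne0\}$ onto $(\bbC^*)^2$. Hence
$\bbC(f,g)=\bbC(u,v)=\bbC(x,y)$.

The conditions of the theorem give $k,p,q\ge1$. So $u$ and $v$, and
therefore $f$, are constant on $x=0$ and on $s=0$. A generic fibre
$f^{-1}(t)$ thus lies in $\{xs\neq0\}$, and is identified with the
curve
\[
\{(u,v)\in(\bbC^*)^2: vQ(u)=t-\epsilon u\}.
\]
For $t\notin\{0,\beta_1,\dots,\beta_{r-1}\}$ this is the graph of
$v=(t-\epsilon u)/Q(u)$ over the set where $u\,Q(u)\,(t-\epsilon
u)\ne0$, as claimed. Similarly, for $f=f_3$ and $g=x$ we have
$\bbC(f,g)=\bbC(x,y)$, and a generic fibre is the graph of
$y=(t-h(x))/Q(x)$ over the set where $Q(x)\ne0$.

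In each case $f$ is rational, and $g$ maps the closure in $X$ of a
generic fibre isomorphically to $\bbP^1$. Its values at the punctures
lie in $\{\infty,0,\beta_1,\dots,\beta_{r-1},t\}$. So on each
horizontal curve $g$ is either constant or equal to $\tilde f$. Such a
curve therefore contains just one puncture of a generic fibre, and $f$
is of simple type.

The generic fibres of $f_2$ and $f_3$ do not depend on $t$ up to
isomorphism. For $f_1$, the number $t/\beta_1$ is a cross-ratio of four
punctures of $f_1^{-1}(t)$. A given punctured sphere has only finitely
many such cross-ratios, so $f_1$ is not isotrivial. This completes the
proof of Theorem \ref{th:main}.\qed

\section{An example}\label{sec:ex}

Let $F=x(xy-1)(xy-2)$. With $s=xy-1$ we have $-F=xs(1-s)$, which is
$f_2$ with $p=p_1=q=1$ and $q_1=0$. So $F$ is rational of simple type.
We show that it is not equivalent to any $f_1$ or $f_3$, nor to any
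$f_2$ with $p_1<p$.

For $t\ne0$ the function $xy$ identifies $F^{-1}(t)$ with
$\bbC-\{1,2\}$. This excludes $f_1$, and forces $r=2$ in $f_2$. The
only reducible fibre is $F^{-1}(0)$. It is reduced and has three
components, two of them isomorphic to $\bbC^*$. This excludes $f_3$,
since all but one of the components of a fibre of $f_3$ are lines
$x=\text{const}$.

Suppose $F$ is equivalent to $f_2$ with $p_1<p$. The fibre
$f_2^{-1}(0)$ is reducible, so it corresponds to $F^{-1}(0)$. Hence an
automorphism of $\bbC[x,y]$ matches the prime factors of $f_2$ with
those of $F$, and $f_2$ is square-free. This gives $p=a_1=1$, so
$p_1=0$, $q_1=1$ and $f_2=s(\beta_1-xs^q)$. The second factor is prime,
since it defines the irreducible curve $x=\beta_1s^{-q}$ in the torus
$\{xs\ne0\}$. The first is a prime times a power of $x$. So the three
prime factors must be $x$, $s'=s/x$ and $\beta_1-x^{q+1}(s')^q$. Any
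two of these are algebraically independent, whereas $xy-1$ and $xy-2$
are not. This is a contradiction.

\begin{thebibliography}{99}

\bibitem{AM} S.~S. Abhyankar and T.~T. Moh, \emph{Embeddings of the
line in the plane}, J. Reine Angew. Math. \textbf{276} (1975),
148--166.

\bibitem{Bea} A. Beauville, \emph{Complex algebraic surfaces}, 2nd
ed., London Math. Soc. Student Texts 34, Cambridge Univ. Press, 1996.

\bibitem{CD14} P. Cassou-Nogu\`es and D. Daigle, \emph{Compositions of
birational endomorphisms of the affine plane}, Pacific J. Math.
\textbf{272} (2014), 353--394.

\bibitem{CD17} P. Cassou-Nogu\`es and D. Daigle, \emph{Rational
polynomials of simple type: a combinatorial proof}, Adv. Stud. Pure
Math. \textbf{75} (2017), 7--28.

\bibitem{Dai} D. Daigle, \emph{Birational endomorphisms of the affine
plane}, J. Math. Kyoto Univ. \textbf{31} (1991), 329--358.

\bibitem{Kal} S. Kaliman, \emph{Polynomials on $\bbC^2$ with isomorphic
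generic fibers}, Soviet Math. Dokl. \textbf{33} (1986), 600--603.

\bibitem{MS} M. Miyanishi and T. Sugie, \emph{Generically rational
polynomials}, Osaka J. Math. \textbf{17} (1980), 339--362.

\bibitem{Morrow} J. Morrow, \emph{Minimal normal compactifications of
$\bbC^2$}, Rice Univ. Studies \textbf{59} (1973), 97--112.

\bibitem{NN} W.~D. Neumann and P. Norbury, \emph{Rational polynomials
of simple type}, Pacific J. Math. \textbf{204} (2002), 177--207.
References in the text are to the version arXiv:math/0008080.

\bibitem{Rus} P. Russell, \emph{Good and bad field generators}, J.
Math. Kyoto Univ. \textbf{17} (1977), 319--331.

\bibitem{Saito} H. Saito, \emph{Fonctions enti\`eres qui se r\'eduisent
\`a certains polyn\^omes (I)}, Osaka J. Math. \textbf{9} (1972),
293--332.

\bibitem{Suz} M. Suzuki, \emph{Propri\'et\'es topologiques des
polyn\^omes de deux variables complexes, et automorphismes
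alg\'ebriques de l'espace $\bbC^2$}, J. Math. Soc. Japan \textbf{26}
(1974), 241--257.

\end{thebibliography}

\end{document}
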